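\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Dynamical equations for hypergeometric solutions]{An Elementary Proof of the
Dynamical Difference Equations for Hypergeometric Solutions of Trigonometric KZ Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
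Markov and Varchenko proved that the hypergeometric solutions of the trigonometric KZ
equations for $sl_N$ obey the dynamical difference equations of Tarasov and Varchenko.
We give a short self-contained proof. The integrand is encoded by one unitriangular
$N\times N$ matrix. A shift of the dynamical parameter multiplies this matrix by a
unipotent factor, and integration by parts turns that factor, one entry at a time, into
the dynamical operator.
\end{abstract}

\maketitle

\noindent{\bf Mathematics subject classification:} Primary 33C70; Secondary 17B10, 32G34.

\section{Introduction}

Let $\Phi=t^a(t-z)^b$, and let $J(a)=\int_\gamma\Phi\,dt/(t-z)$ be taken over a twisted
cycle. The difference equation for $J$ is found in two steps. Partial fractions give
\begin{equation}\label{step1}
J(a-1)=\frac1z\int_\gamma\Phi\Big(\frac1{t-z}-\frac1t\Big)dt,
\end{equation}
and integration by parts gives
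\begin{equation}\label{step2}
b\int_\gamma\Phi\,\frac{dt}{t-z}+a\int_\gamma\Phi\,\frac{dt}{t}=0 .
\end{equation}
Hence $J(a-1)=z^{-1}(1+b/a)J(a)$.

The function $J$ is the first of the hypergeometric integrals that solve the KZ equations,
see \cite{Ch,Mat,SV}. In the trigonometric case the exponent $a$ becomes an element
$\lambda$ of a Cartan subalgebra. Tarasov and Varchenko \cite{TV} wrote down difference
equations in $\lambda$, the dynamical equations, and conjectured that the integrals satisfy
them. Markov and Varchenko \cite{MV} proved this for $sl_N$, using Matsuo's form \cite{Mat}
of the integrals. By \cite{RSV} that form agrees with the one in \cite{SV}.

We know of no proof other than the one in \cite{MV}. It has two long preparatory parts.
The first expands the integrand in $N-1$ special PBW bases, by means of a calculus of trees
and of transformations of normal orders. The second rewrites the dynamical operator, which
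is defined as a product, as a sum involving the inverse Shapovalov form. This part rests on
the universal fusion matrix and on a theorem of Etingof and Varchenko \cite{EV} about the
longest element of the dynamical Weyl group.

In this paper we prove the same theorem with neither part, by carrying out the two steps
above for $N\times N$ matrices. The analogue of \eqref{step1} is Proposition~\ref{shift},
which follows from Liouville's theorem. The analogue of \eqref{step2} is
Proposition~\ref{rec}, a two-term recursion whose solution is a single factor of the
dynamical operator. Thus the operator appears directly as the product that defines it.
Apart from definitions and textbook facts, the proof quotes nothing.

Several ideas are borrowed. From \cite{MV} we keep the auxiliary Verma module placed at the
origin and the use of Matsuo's singular vector to remove it. The exponential form of the
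integrand in Section~\ref{matrix} is a version of the product formula of Rim\'anyi, Stevens
and Varchenko \cite{RSV}. Lemma~\ref{local} is related to their residue formula and to the
descriptions of the integrand through currents in \cite{Ch,EKP}. Tarasov \cite{T} pointed
out the analogy between dynamical equations and Schlesinger transformations, and
Proposition~\ref{shift} is proved by a transformation of that kind. Lemma~\ref{parts} uses
the classical realization of a dual Verma module by functions on the big cell. For $sl_2$
our recursion is of the type used by Aomoto \cite{A} for the Selberg integral, and the
passage from one root to the next imitates the method of Gindikin and Karpelevich \cite{GK}.

Sections~\ref{dyn} and \ref{hyp} fix the definitions, and Section~\ref{main} states the
theorem. The two steps occupy Sections~\ref{matrix} and \ref{ibp}, and they are combined in
Section~\ref{proof}. Appendix~A gives a short proof that Matsuo's vector is singular.
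Appendix~B works out an example for $sl_3$.

\section{Dynamical difference equations for $sl_N$}\label{dyn}

\subsection{Preliminaries}
Let $e_{i,l}$ be the $N\times N$ matrix units. Write $sl_N=\n_-\oplus\h\oplus\n_+$ for the
decomposition into strictly lower triangular, diagonal, and strictly upper triangular
matrices. The form $(X,X')=\tr XX'$ identifies $\h$ with $\h^*$. The positive roots are
$\al_{i,l}=e_{i,i}-e_{l,l}$, $i<l$, and the simple roots are $\al_h=\al_{h,h+1}$. For
$\beta=\al_{i,l}$ put $E_\beta=e_{i,l}$ and $F_\beta=e_{l,i}$. Define
$\rho,\omega_k^\vee\in\h$ by $(\rho,\al_{i,l})=l-i$ and $(\omega_k^\vee,\al_h)=\delta_{k,h}$.

Let $V=V_1\otimes\dots\otimes V_n$, where $V_j$ is any highest weight $sl_N$-module, with
highest weight $\Lambda_j$ and highest vector $v_j$. Fix $\kappa\in\C\setminus\{0\}$ and a
weight
\[
\nu=\sum_{j=1}^n\Lambda_j-\sum_{h=1}^{N-1}m_h\al_h,\qquad m_h\in\mathbb Z_{\ge0}.
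\]
Given $\lambda\in\h$, we always write
\[
\Lambda=\lambda-\rho-\tfrac12\nu .
\]

\subsection{The operators $\B^\beta_V(\lambda)$ and $\B_{w,V}(\lambda)$}
For a positive root $\beta$, the operator $\B_V^\beta(\lambda)$ of \cite{TV} acts on the
weight space $V[\nu]$ by
\begin{equation}\label{Bbeta}
\B^\beta_V(\lambda)=\sum_{s\ge0}\frac{F_\beta^sE_\beta^s}
{s!\,\prod_{j=1}^s\big((\Lambda+\rho,\beta)-j\big)} .
\end{equation}
The sum is over the finitely many $s$ for which $V[\nu+s\beta]\ne0$. For a permutation $w$,
take a reduced decomposition $w^{-1}=s_{i_1}\cdots s_{i_L}$ into simple reflections and put
$\beta_r=s_{i_1}\cdots s_{i_{r-1}}\al_{i_r}$. Then
\begin{equation}\label{Bw}
\B_{w,V}(\lambda)=\B_V^{\beta_L}(\lambda)\cdots\B_V^{\beta_1}(\lambda).
\end{equation}
The product is independent of the decomposition \cite[Section 2]{TV}.

For $1\le k<N$, the permutation $w_{[k]}^{-1}$ takes $1,\dots,N$ to $k+1,\dots,N,1,\dots,k$.
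We use its reduced decomposition
$(s_k\cdots s_1)(s_{k+1}\cdots s_2)\cdots(s_{N-1}\cdots s_{N-k})$, which moves each of
$k+1,\dots,N$ in turn past $k,\dots,1$. Then $L=k(N-k)$, and $\beta_1,\dots,\beta_L$ is the
sequence
\begin{equation}\label{order}
\al_{k,k+1},\dots,\al_{1,k+1},\quad \al_{k,k+2},\dots,\al_{1,k+2},\quad\dots,\quad
\al_{k,N},\dots,\al_{1,N}.
\end{equation}

\subsection{The equations}
A superscript $(j)$ denotes the action in the factor $V_j$. The {\it dynamical difference
equations} for a function $v(z,\lambda)$, $z=(z_1,\dots,z_n)$, with values in $V[\nu]$ are
\begin{equation}\label{DE}
v(z,\lambda+\kappa\omega_k^\vee)=\prod_{j=1}^nz_j^{(\omega_k^\vee)^{(j)}}\,
\B_{w_{[k]},V}(\lambda)\,v(z,\lambda),\qquad k=1,\dots,N-1 .
\end{equation}
The $k$-th equation is defined at those $\lambda$ for which the denominators in
\eqref{Bbeta} are nonzero for all the roots \eqref{order}.

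\section{Hypergeometric solutions of the trigonometric KZ equations}\label{hyp}

We recall the integrals of \cite{Mat} and \cite[Section 4]{MV}. The numbers $z_1,\dots,z_n$
are distinct and nonzero.

\smallskip
{\bf The function $\Phi$.} Let $S=S_1\sqcup\dots\sqcup S_{N-1}$ with $|S_h|=m_h$, ordered so
that $S_1<S_2<\cdots$. For $a\in S_h$ write $\bar a=h$. The integration variables are $t_a$,
$a\in S$. Put
\begin{align*}
\Phi(z,t;\lambda)={}&\prod_{i<j}(z_i-z_j)^{(\Lambda_i,\Lambda_j)}
\prod_jz_j^{(\Lambda_j,\,\lambda-\nu/2+\Lambda_j/2)}\\
&\times\prod_{a<b}(t_a-t_b)^{(\al_{\bar a},\al_{\bar b})}
\prod_{a,j}(t_a-z_j)^{-(\al_{\bar a},\Lambda_j)}\prod_at_a^{-(\al_{\bar a},\Lambda)} .
\end{align*}
This function is symmetric under the group $\Gamma$ of permutations of $S$ that preserve
every $S_h$.

\smallskip
{\bf The rational function $\phi$.} For $i<l$, a {\it string of type $(l,i)$} is a sequence
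$\ba=(a_i,\dots,a_{l-1})\in S_i\times\dots\times S_{l-1}$. Put
\[
\phi_\ba(x)=\frac1{(t_{a_i}-t_{a_{i+1}})\cdots(t_{a_{l-2}}-t_{a_{l-1}})(t_{a_{l-1}}-x)} .
\]
Let $I=(d^{\,j}_{l,i})$, where $1\le j\le n$ and $1\le i<l\le N$, be a collection of
non-negative integers with $\sum d^{\,j}_{l,i}\,\al_{i,l}=\sum m_h\al_h$. Put
\[
F_Iv=\bigotimes_{j=1}^n\ \prod_{i<l}\frac{(-e_{l,i})^{d^{\,j}_{l,i}}}{d^{\,j}_{l,i}!}\,v_j,
\]
with the factors arranged from left to right in the order
\begin{equation}\label{pbw}
e_{N,N-1},\dots,e_{N,1},\quad e_{N-1,N-2},\dots,e_{N-1,1},\quad\dots,\quad e_{2,1}.
\end{equation}
A {\it filling} of $I$ assigns to each triple $(j,l,i)$ an ordered list of $d^{\,j}_{l,i}$
strings of type $(l,i)$, so that every element of $S$ is used exactly once. The group
$\Gamma$ acts simply transitively on the fillings of $I$. Choose one filling, and let
$\phi(I)$ be the product of the functions $\phi_\ba(z_j)$ over its strings, where $j$ is the
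first index of the triple to which $\ba$ is assigned. Put
$\phi(z,t)=\sum_I\phi(I)F_Iv$.

\smallskip
{\bf The integrals.} Let $\D$ be the union of the hyperplanes $t_a=0$, $t_a=z_j$, and
$t_a=t_b$ with $\bar b=\bar a+1$. Let $\gamma=\gamma(z)$ be a horizontal family of twisted
cycles for $\Phi^{1/\kappa}$. For a rational function $\psi(t)$ with poles in $\D$, Stokes'
theorem gives
\begin{equation}\label{stokes}
\int_\gamma\frac{\partial}{\partial t_a}\big(\Phi^{1/\kappa}\psi\big)\,dt=0 .
\end{equation}
As in \cite{Mat,MV}, the cycles are subject to the following condition, which makes the
choice of fillings immaterial.

\smallskip
{\bf Assumption.} {\it For $\psi$ with poles in $\D$ and $\sigma\in\Gamma$, the integral
$\int_\gamma\Phi^{1/\kappa}\psi(\sigma t)\,dt$ does not depend on $\sigma$.}
\smallskip

The function
\begin{equation}\label{sol}
v(z,\lambda)=\int_{\gamma(z)}\Phi(z,t;\lambda)^{1/\kappa}\,\phi(z,t)\,dt\ \in V[\nu]
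\end{equation}
is called a {\it hypergeometric solution}. It solves the trigonometric KZ equations with
parameters $\kappa$ and $\lambda$ \cite[Corollary 4.2]{MV}. We shall not use this fact.

\section{The main result}\label{main}

The definition of $\Phi$ gives
\begin{equation}\label{Phishift}
\Phi(z,t;\lambda+\kappa\omega_k^\vee)^{1/\kappa}=
\prod_{j=1}^nz_j^{(\Lambda_j,\omega_k^\vee)}\prod_{a\in S_k}t_a^{-1}\cdot
\Phi(z,t;\lambda)^{1/\kappa}.
\end{equation}
The extra factor is single-valued and symmetric in $t$. So the same cycle $\gamma(z)$ serves
for $\lambda$ and for $\lambda+\kappa\omega_k^\vee$, and this is how
$v(z,\lambda+\kappa\omega_k^\vee)$ is understood.

\begin{theorem}[{\cite[Theorem 5.1]{MV}}]\label{thm}
For any highest weight $sl_N$-modules $V_1,\dots,V_n$ and any weight $\nu$, every
hypergeometric solution \eqref{sol} satisfies the dynamical equations \eqref{DE} at every
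$\lambda$ at which they are defined.
\end{theorem}

The proof is completed in Section~\ref{proof}. From now on $k$, $z$, $\lambda$ and $\gamma$
are fixed, and $\omega=\omega_k^\vee$.

\section{Matrix form of the hypergeometric solutions}\label{matrix}

\subsection{The matrix $g(x)$}
Introduce commuting variables $\eps_a$, $a\in S$, with $\eps_a^2=0$, and let $R$ be the
algebra they generate over the field $\C(t)$. For a vector $\psi$ with coefficients in $R$,
let $[\psi]$ be the coefficient of $\prod_{a\in S}\eps_a$ in $\psi$, and put
\[
\la\psi\ra=\frac1{|\Gamma|}\int_\gamma\Phi(z,t;\lambda)^{1/\kappa}\,[\psi]\,dt .
\]
In all our uses $[\psi]$ has its poles in $\D$.

A lower unitriangular matrix over $R$ that equals $1$ modulo the $\eps_a$ acts on
$V_j\otimes R$ as the exponential of its logarithm. Both series terminate, and by the
Campbell--Hausdorff formula this is a group action. Define
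\[
p_{l,i}(x)=\sum_{\ba\text{ of type }(l,i)}\eps_{a_i}\cdots\eps_{a_{l-1}}\,\phi_\ba(x),\qquad
g(x)=\prod_{i<l}\exp\big(-p_{l,i}(x)\,e_{l,i}\big),
\]
with the product in the order \eqref{pbw}, and put
\[
G=g(z_1)v_1\otimes\dots\otimes g(z_n)v_n .
\]
Expand the exponentials. The vector $F_Iv$ appears in $G$ with the factor
$\prod p_{l,i}(z_j)^{d^{\,j}_{l,i}}$. The coefficient of $\prod\eps_a$ in this factor is the
sum of $\phi(I)$ over all fillings of $I$. So $[G]=\sum_{\sigma\in\Gamma}\phi(z,\sigma t)$,
and the Assumption gives
\begin{equation}\label{vG}
v(z,\lambda)=\la G\ra .
\end{equation}

Regard $g(x)$ as an $N\times N$ matrix of rational functions of $x$. It has poles only at
the points $t_a$, and $g(\infty)=1$. Put
\[
\xi_a(x)=\frac{\eps_a}{t_a-x}\,F_{\al_{\bar a}} .
\]

\begin{lemma}\label{local}
The matrix $g(x)\big(1+\xi_a(x)\big)$ and its inverse are regular at $x=t_a$.
\end{lemma}

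\begin{proof}
The inverse $P=g^{-1}$ is the product of the matrices $1+p_{l,i}e_{l,i}$, with $l$ weakly
increasing from left to right. Since $e_{l,i}e_{l',i'}=0$ for $i<l\le l'$, we get
$P=1+\sum p_{l,i}e_{l,i}$. Let $P_h$ be the $h$-th row of $P$. Splitting off the last element
of each string gives
\[
P_{h+1}(x)=P_{h+1}(\infty)+\sum_{b\in S_h}\frac{\eps_b}{t_b-x}\,P_h(t_b).
\]
Let $a\in S_h$. Only the row $P_{h+1}$ has a pole at $t_a$. Multiplication by $1-\xi_a$ on the
left subtracts $\eps_aP_h(x)/(t_a-x)$ from this row, and so cancels the pole. Thus
$(1-\xi_a)P$ is regular at $t_a$. It is unitriangular, so its inverse $g(1+\xi_a)$ is regular
too.
\end{proof}

\subsection{The shift of $\lambda$}
Split matrices into blocks according to $N=k+(N-k)$. A lower unitriangular matrix $u$
factors as
\begin{equation}\label{Y}
u=\begin{pmatrix}u_{11}&0\\u_{21}&u_{22}\end{pmatrix}=(1+Y)\,u^0,\qquad
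u^0=\begin{pmatrix}u_{11}&0\\0&u_{22}\end{pmatrix},\quad
Y=\begin{pmatrix}0&0\\u_{21}u_{11}^{-1}&0\end{pmatrix}.
\end{equation}
Write $Y=\sum_{i\le k<l}y_{l,i}\,e_{l,i}$. The $y_{l,i}$ are polynomial functions of $u$.
Any two matrices supported in the lower left block have product zero. In particular they
commute, and $e^Y=1+Y$.

\smallskip
{\bf Convention.} {\it Inside the brackets $[\ \cdot\ ]$ and $\la\ \cdot\ \ra$, every
function of $u$ is evaluated at $u=g(0)$.}

\begin{proposition}\label{shift}
We have
$\displaystyle v(z,\lambda+\kappa\omega)=\prod_{j=1}^nz_j^{\omega^{(j)}}\,\la e^{-Y}G\ra$.
\end{proposition}

\begin{proof}
Let $\tilde g$ and $\tilde G$ be obtained from $g$ and $G$ by replacing $\eps_a$ with
$\eps_a/t_a$ for all $a\in S_k$. Then $[\tilde G]=[G]\prod_{a\in S_k}t_a^{-1}$, so
\eqref{Phishift} and \eqref{vG} give
\begin{equation}\label{tilde}
v(z,\lambda+\kappa\omega)=\prod_jz_j^{(\Lambda_j,\omega)}\,\la\tilde G\ra .
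\end{equation}
Put $\hat g(x)=x^{-\omega}\tilde g(x)x^{\omega}$. This conjugation multiplies the lower left
block by $x$ and leaves the diagonal blocks unchanged. Since $\tilde g(\infty)=1$, the matrix
$\hat g$ is regular at infinity, and its only poles are the $t_a$.

By Lemma~\ref{local}, the matrix $\hat g(1+\hat\xi_a)$ is regular at $t_a$, where
$\hat\xi_a=(x/t_a)\xi_a$ for $a\in S_k$ and $\hat\xi_a=\xi_a$ otherwise. In both cases
$\xi_a-\hat\xi_a$ is independent of $x$. Hence
\[
\hat g(1+\xi_a)=\hat g(1+\hat\xi_a)\cdot(1+\xi_a-\hat\xi_a)
\]
is regular at $t_a$, and by Lemma~\ref{local} so is $\hat gg^{-1}$. Thus $\hat gg^{-1}$ has
no poles on the projective line, and is constant.

To find the constant, set $x=0$. The lower left block of $\hat g(0)$ is zero. Its diagonal
blocks are those of $g(0)$, because these blocks contain no $\eps_a$ with $a\in S_k$. So
$\hat g(0)=e^{-Y}g(0)$, with $Y$ evaluated at $u=g(0)$, and therefore
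$\hat g(x)=e^{-Y}g(x)$ for all $x$. It follows that
\[
z_j^{(\Lambda_j,\omega)}\,\tilde g(z_j)v_j=\tilde g(z_j)\,z_j^\omega v_j
=z_j^\omega\,e^{-Y}g(z_j)v_j .
\]
Take the tensor product over $j$ and substitute it into \eqref{tilde}.
\end{proof}

\section{Integration by parts}\label{ibp}

\subsection{The basic identity}
Let $M$ be the Verma module with highest weight $\Lambda$ and highest vector $v_{n+1}$.
The following fact is part of \cite[Theorem 2.4]{Mat}. We prove it in Appendix~A.

\begin{proposition}\label{sing}
The vector $\la G\otimes g(0)v_{n+1}\ra\in V\otimes M$ is annihilated by $\n_+$.
\end{proposition}

We restate it in terms of functions of $u$. For $X\in\n_+$ write $u^{-1}Xu=T_-+T_+$, with
$T_-$ strictly lower triangular and $T_+$ upper triangular. Define a vector field
$\partial_X$ and a function $\chi_X$ on the lower unitriangular group by
\[
\partial_Xu=uT_-=Xu-uT_+,\qquad \chi_X=(\Lambda,\,u^{-1}Xu).
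\]
Since $T_+v_{n+1}=\chi_Xv_{n+1}$, we have, in the completion of $M$ by weight,
\begin{equation}\label{verma}
X\,uv_{n+1}=(\partial_X+\chi_X)(uv_{n+1}).
\end{equation}
In blocks, $\partial_Xu_{11}=X_{11}u_{11}+X_{12}u_{21}-u_{11}(T_+)_{11}$ and
$\partial_Xu_{21}=X_{22}u_{21}-u_{21}(T_+)_{11}$. The terms with $T_+$ cancel in the
derivative of $u_{21}u_{11}^{-1}$, and we get
\begin{equation}\label{riccati}
\partial_XY=X_{22}Y-YX_{11}-YX_{12}Y .
\end{equation}
Here and below the blocks of $X$ are padded with zeros to $N\times N$ matrices.

We also allow variable elements $X=\sum_qc_qX_q$, where $X_q\in\n_+$ and the $c_q$ are
polynomials in the entries of $Y$. For these put
\[
\partial_X=\sum_qc_q\,\partial_{X_q},\qquad \chi_X=\sum_qc_q\,\chi_{X_q},\qquad
\dv X=\sum_q\partial_{X_q}c_q .
\]
Formula \eqref{riccati} and the formula $\chi_X=(\Lambda,u^{-1}Xu)$ remain valid.

\begin{lemma}\label{parts}
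For such an $X$, and any power series $f$ in the entries of $Y$ with coefficients in
$\End V$,
\[
\big\la\big(fX+\partial_Xf+(\chi_X+\dv X)f\big)\,G\big\ra=0 .
\]
\end{lemma}

\begin{proof}
First let $X$ be constant and $f$ a scalar polynomial. By the PBW theorem, every polynomial
function of $u$ has the form $f(u)=\eta(uv_{n+1})$ for a linear functional $\eta$ on $M$
supported on finitely many weights. Apply $1\otimes\eta$ to the equality
$X\la G\otimes g(0)v_{n+1}\ra=0$ and use \eqref{verma}. The result is
$\la(fX+\partial_Xf+\chi_Xf)G\ra=0$.

For variable $X$, apply this to the pairs $X_q$, $c_qf$, sum over $q$, and use the Leibniz
rule. Coefficients in $\End V$ are allowed by linearity. Power series are allowed because
the entries of $Y$ are nilpotent at $u=g(0)$, and $\partial_X$ does not lower the degree
in $Y$.
\end{proof}

\subsection{The recursion for one root}
For $0\le r\le L$, let $Y_r$ be the sum of those terms $y_{l,i}e_{l,i}$ of $Y$ for which
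$\al_{i,l}$ is among the first $r$ roots in \eqref{order}. Thus $Y_0=0$ and $Y_L=Y$, and the
block is filled row by row from the top, each row from right to left.

\begin{proposition}\label{rec}
Let $1\le r\le L$ and $\beta=\beta_r=\al_{i,l}$. Put
$A_s=\la\,y_{l,i}^s\,e^{-Y_{r-1}}G\,\ra$. Then for all $s\ge0$,
\[
E_\beta A_s+\big((\Lambda+\rho,\beta)-s-1\big)A_{s+1}=0 .
\]
\end{proposition}

\begin{proof}
Write $E=e_{i,l}$, $y=y_{l,i}$, $Z=Y_{r-1}$, and $W=Y-Z$. Products such as $ZE$ and $ZEZ$
are products of $N\times N$ matrices, and the result acts on $V$ as an element of $sl_N$.
The matrix $Z$ consists of the entries of $Y$ that lie above row $l$, or in row $l$ to the
right of column $i$. Hence
\begin{equation}\label{four}
\begin{aligned}
ZE&=\sum_{k<l'<l}y_{l',i}\,e_{l',l},&\qquad EZ&=\sum_{i<i'\le k}y_{l,i'}\,e_{i,i'},\\
WE&=\sum_{l'\ge l}y_{l',i}\,e_{l',l},&\qquad EW&=\sum_{i'\le i}y_{l,i'}\,e_{i,i'} .
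\end{aligned}
\end{equation}
We apply Lemma~\ref{parts} to
\[
X=E+ZE-EZ,\qquad f=y^se^{-Z}.
\]
By \eqref{four}, $X$ is strictly upper triangular. Its blocks are $X_{11}=-EZ$, $X_{12}=E$,
and $X_{22}=ZE$. We compute the terms of the lemma in turn.

\smallskip
(a) By \eqref{riccati},
\[
\partial_XY=ZEY+YEZ-YEY=ZEZ-WEW .
\]
The matrix $ZEZ$ has the entries $y_{l',i}y_{l,i'}$ at the positions $(l',i')$ with
$k<l'<l$ and $i<i'\le k$. These positions belong to $Z$. The matrix $WEW$ has the entries
$y_{l',i}y_{l,i'}$ at the positions with $l'\ge l$ and $i'\le i$, which belong to $W$. Hence
$\partial_XZ=ZEZ$ and $\partial_Xy=-y^2$. Now $ZEZ$ commutes with $Z$, and
$X-ZEZ=(1+Z)E(1-Z)=e^ZEe^{-Z}$. So, as operators on $V$,
\[
fX+\partial_Xf=y^se^{-Z}(X-ZEZ)-sy^{s+1}e^{-Z}=Ef-syf .
\]

(b) The diagonal blocks of $(1-Y)X(1+Y)$ are $X_{11}+X_{12}Y=EW$ and $X_{22}-YX_{12}=-WE$.
By \eqref{four} both are lower triangular, with diagonal parts $ye_{i,i}$ and $-ye_{l,l}$.
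Conjugation by the block diagonal, lower unitriangular matrix $u^0$ preserves these diagonal
parts. So by \eqref{Y} the diagonal of $u^{-1}Xu$ is $y\beta$, and
\[
\chi_X=(\Lambda,\beta)\,y .
\]

(c) By \eqref{riccati}, we have $\partial_{e_{l',l}}y_{l',i}=y$ for $k<l'<l$, and
$\partial_{e_{i,i'}}y_{l,i'}=-y$ for $i<i'\le k$. So by \eqref{four},
\[
\dv X=(l-k-1)\,y+(k-i)\,y=\big((\rho,\beta)-1\big)\,y .
\]

Substituting (a), (b) and (c) into Lemma~\ref{parts} gives the recursion.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{proof}

Keep the notation of Proposition~\ref{rec}. Give $\eps_a$ the weight $\al_{\bar a}$. Then
$g(x)$ and $Y_{r-1}$ have total weight zero, and $y_{l,i}$ has weight $\beta$. Hence
$A_s\in V[\nu+s\beta]$, and $A_s=0$ for every $s$ omitted from the sum \eqref{Bbeta}. For
the remaining $s$ the denominators in \eqref{Bbeta} are nonzero, and the recursion gives
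\[
A_s=\frac{(-E_\beta)^sA_0}{\prod_{j=1}^s\big((\Lambda+\rho,\beta)-j\big)} .
\]
Since $e^{-Y_r}=e^{-y_{l,i}F_\beta}\,e^{-Y_{r-1}}$, we obtain
\[
\la e^{-Y_r}G\ra=\sum_{s\ge0}\frac{(-F_\beta)^s}{s!}\,A_s
=\B_V^{\beta_r}(\lambda)\,\la e^{-Y_{r-1}}G\ra .
\]
Use this for $r=1,\dots,L$. By \eqref{Bw} and \eqref{vG},
\[
\la e^{-Y}G\ra=\B_V^{\beta_L}(\lambda)\cdots\B_V^{\beta_1}(\lambda)\,\la G\ra
=\B_{w_{[k]},V}(\lambda)\,v(z,\lambda).
\]
Together with Proposition~\ref{shift}, this is equation \eqref{DE}.\qed

\medskip
{\bf Remark.} The Assumption was used only to identify the integral \eqref{sol} with
$\la G\ra$, at $\lambda$ and at $\lambda+\kappa\omega$. If $\phi$ is replaced by its
symmetrization, the theorem holds for every twisted cycle.

\section*{Appendix A: Proof of Proposition~\ref{sing}}

It is enough to treat a simple root vector $E=E_{\al_h}$. Put
$p(x)=\sum_{a\in S_h}\eps_a/(t_a-x)$. Define a $\C(t)$-linear derivation $\delta$ of $R$ by
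\[
\delta\eps_b=(\al_h,\al_{\bar b})\sum_{a\in S_h,\ a\ne b}\frac{\eps_a\eps_b}{t_a-t_b},
\]
and put $\delta x=0$. The function $\eps_bp(x)$ is regular at $x=t_b$, and $\delta\eps_b$ is
its value there multiplied by $(\al_h,\al_{\bar b})$. We claim that the matrix
\[
\Theta(x)=g\,(E-p\,\al_h)\,g^{-1}+(\delta g)\,g^{-1}
\]
is equal to $E$. Since $\Theta(\infty)=E$, it suffices to show that $\Theta$ is regular at
each $t_b$. By Lemma~\ref{local}, $g=c\,(1-\xi_b)$ with $c$ and $c^{-1}$ regular at $t_b$.
Using $\eps_b^2=\eps_b\,\delta\eps_b=0$, we find
$\Theta=c\,\Theta_b\,c^{-1}+(\delta c)\,c^{-1}$, where
\begin{align*}
\Theta_b&=E-p\,\al_h+[E-p\,\al_h,\ \xi_b]-\delta\xi_b\\
&=E-\Big(p(x)-\frac{\delta_{h,\bar b}\,\eps_b}{t_b-x}\Big)\al_h
+\frac{(\al_h,\al_{\bar b})\,\eps_bp(x)-\delta\eps_b}{t_b-x}\,F_{\al_{\bar b}} .
\end{align*}
Each of the three terms is regular at $t_b$, which proves the claim.

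Put $z_{n+1}=0$, $\Lambda_{n+1}=\Lambda$, and $G'=G\otimes g(0)v_{n+1}$. Apply the equality
$E=\Theta(z_j)$ to the vector $g(z_j)v_j$ in each of the $n+1$ factors. This gives
\[
EG'=\delta G'-\sum_{j=1}^{n+1}(\al_h,\Lambda_j)\,p(z_j)\,G' .
\]
Let $G'_a$ be the coefficient of $\prod_{b\ne a}\eps_b$ in $G'$. Taking the coefficient of
$\prod_b\eps_b$ in the last formula, we get
\[
E\,[G']=\sum_{a\in S_h}\Big(\sum_{b\ne a}\frac{(\al_h,\al_{\bar b})}{t_a-t_b}
-\sum_{j=1}^{n+1}\frac{(\al_h,\Lambda_j)}{t_a-z_j}\Big)G'_a
=\sum_{a\in S_h}\frac{\partial\log\Phi}{\partial t_a}\,G'_a .
\]
The variable $t_a$ occurs in $g$ only in terms containing $\eps_a$, so $G'_a$ is independent
of $t_a$. Hence
\[
\Phi^{1/\kappa}E\,[G']=\kappa\sum_{a\in S_h}\frac{\partial}{\partial t_a}
\big(\Phi^{1/\kappa}G'_a\big).
\]
The poles of $G'_a$ lie in $\D$, so $E\la G'\ra=0$ by \eqref{stokes}.\qed

\section*{Appendix B: An example for $sl_3$}

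Let $N=3$, $n=1$, $m_1=m_2=1$, and $k=1$. Write $z=z_1$, $S_1=\{1\}$, and $S_2=\{2\}$. Then
\[
g(x)=1-\frac{\eps_1\,e_{2,1}}{t_1-x}-\frac{\eps_2\,e_{3,2}}{t_2-x}
+\frac{\eps_1\eps_2\,e_{3,1}}{(t_2-t_1)(t_1-x)} .
\]
At $u=g(0)$ we have $y_{2,1}=-\eps_1/t_1$ and $y_{3,1}=\eps_1\eps_2/\big(t_1(t_2-t_1)\big)$.
We check Proposition~\ref{rec} directly for the non-simple root $\beta_2=\al_1+\al_2$ and
$s=0$. We have $[y_{3,1}G]=v_1/\big(t_1(t_2-t_1)\big)$ and
\[
[e^{-Y_1}G]=\frac{e_{3,2}e_{2,1}v_1}{(t_1-z)(t_2-z)}-\frac{e_{3,1}v_1}{(t_1-t_2)(t_2-z)}
-\frac{e_{2,1}e_{3,2}v_1}{t_1(t_2-z)} .
\]
Put $\mu_h=(\Lambda_1,\al_h)$ and $\tau_h=(\Lambda,\al_h)$. The recursion says that
$\int_\gamma\Phi^{1/\kappa}\psi\,dt=0$, where
\[
\psi=\frac{\mu_1}{(t_2-t_1)(t_1-z)}+\frac{\mu_2}{(t_2-t_1)(t_2-z)}+\frac{\mu_2}{t_1(t_2-z)}
+\frac{\tau_1+\tau_2+1}{t_1(t_2-t_1)} .
\]
Indeed,
\[
\Phi^{1/\kappa}\psi=-\kappa\Big(\frac{\partial}{\partial t_1}+\frac{\partial}{\partial t_2}\Big)
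\frac{\Phi^{1/\kappa}}{t_2-t_1}-\kappa\,\frac{\partial}{\partial t_2}\,
\frac{\Phi^{1/\kappa}}{t_1} .
\]
The $1$ in the numerator $\tau_1+\tau_2+1$ is the contribution of $\dv X$.

\end{document}
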